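\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\s{\mathfrak{s}}
\newcommand\f{\mathfrak{f}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\we{\wedge}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
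\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Homogeneous almost complex 6-manifolds]{Homogeneous almost complex 6-manifolds\\ beyond semi-simple isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify homogeneous almost complex manifolds of dimension 6 with reductive isotropy, up to coverings and up to left-invariant structures on Lie groups. For non-degenerate Nijenhuis tensor we give the local classification with no assumption on the isotropy. It contains new models with 7-dimensional symmetry algebra and unipotent isotropy, which are not locally Lie groups. Non-solvable isotropy gives no further local models. In the one remaining case, that of degenerate Nijenhuis tensor and solvable non-reductive isotropy, we show that the smallest transitive symmetry algebra can have arbitrarily large dimension.
\end{abstract}

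\maketitle

\section{Introduction and main results}

Let $(M,J)$ be an almost complex manifold of real dimension 6 with Nijenhuis tensor $N_J$. The structure is called \emph{non-degenerate} if the antilinear map $N_J:\Lambda^2_\C TM\to TM$ is bijective. This condition holds for strictly nearly K\"ahler manifolds, and it bounds the dimension of the algebra $\mathfrak{sym}(J)$ of local symmetries by 14 \cite{K}.

Alekseevsky, Kruglikov and Winther \cite[Theorem 1]{AKW} classified the invariant almost complex structures on $M^6=G/H$ for semi-simple $H$. Up to coverings, their list consists of two $G_2$-spaces, four quotients of the groups $U(3)$, $U(2,1)$, $GL_3(\R)$, and left-invariant structures on Lie groups. The condition on $H$ was imposed to keep the problem manageable, and the reductive case was mentioned as a possible extension.

Later Kruglikov and Winther \cite{KW} determined the non-degenerate structures with 10 or 9 symmetries; an erratum added one model with solvable isotropy. For compact $H$ there are classifications under further hypotheses, such as those of nearly K\"ahler spaces \cite{Bu} and of symplectic half-flat spaces with semi-simple $G$ \cite{PR}. Most recently, Fino, Sferruzza and Tolcachier \cite{FST} listed the spaces with an invariant $SU(3)$-structure for $G$ non-compact reductive and $H$ compact.

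In this paper $G$ is any connected Lie group acting effectively, and $\g,\h$ are the Lie algebras of $G,H$. The isotropy is called \emph{reductive} if $\h$ acts completely reducibly on $\g$, as it does when $H$ is semi-simple or compact. A nonzero element $x$ with $\ad x$ semi-simple is \emph{elliptic} or \emph{hyperbolic} if the eigenvalues of $\ad x$ are imaginary or real, respectively.

\begin{theorem}\label{T1}
Let $M^6=G/H$ be a homogeneous almost complex manifold with reductive isotropy. After $G$ is replaced by a transitive subgroup, $M$ is up to a covering one of the following:
\begin{itemize}
\item[(I$_1$)] $G_2^c/SU(3)$ or $G_2^*/SU(2,1)$, for the compact and the split form of $G_2$;
\item[(I$_2$)] $SO(2p+1,2q)/U(p,q)$ with $p+q=2$;
\item[(I$_3$)] $SU(3)/T^2$, $SU(2,1)/T^2$ or $SL_3(\R)/\C^*$;
\item[(I$_4$)] $SU(p+1,q)/U(p,q)$ or $SO(p+2,q)/(SO(2)\times SO(p,q))$ with $p+q=3$;
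\item[(II$_1$)] $\R\times SU(p+1,q)/SU(p,q)$ with $p+q=2$, or $\R\times SL_3(\R)/SL_2(\R)$;
\item[(II$_2$)] $\R\times S/\exp(\R x)$, where either $\s=\fsl_2(\C)$ and $x\ne0$ is semi-simple, or $\s$ is a sum of two 3-dimensional simple algebras and the components of $x$ are both elliptic, or both hyperbolic with the same eigenvalues;
\item[(II$_3$)] $X^2\times X^4$, where $X^2$ is a Lie group or $\Sigma$, and $X^4$ is $SU(p+1,q)/U(p,q)$ with $p+q=2$, $SL_2(\C)/\C^*$, $(SL_2(\R)\ltimes\R^2)/SO(2)$ or $\Sigma'\times\Sigma''$; here each of $\Sigma,\Sigma',\Sigma''$ is $SU(2)/U(1)$ or $SL_2(\R)/SO(2)$;
\item[(II$_4$)] $(S\ltimes R)/\exp\R(x+c)$, where $\s$ is 3-dimensional simple, $\fr$ is a 4-dimensional algebra from Table A, $x\in\s$ is elliptic (or also hyperbolic in case A2), and $c\in[\g,\g]$ is central in $\g=\s\ltimes\fr$;
\item[(III)] a 6-dimensional Lie group, with $J$ left-invariant.
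\end{itemize}
All these spaces carry invariant almost complex structures.
\end{theorem}

\begin{rk}
For semi-simple $H$ our proof leaves only the types I$_1$, II$_1$ and III, which is the list of \cite{AKW}. As there, the types are not claimed to be disjoint. Since $H$ may now be trivial, type III comprises all left-invariant structures on all 6-dimensional groups, and we do not tabulate it. In II$_2$ with $S=SU(2)\times SU(2)$ the eigenvalues of $\ad x$ must be commensurable for the subgroup to be closed.
\end{rk}

For non-degenerate structures no hypothesis on the isotropy is needed.

\begin{theorem}\label{T2}
Every non-degenerate invariant almost complex structure on a homogeneous space $M^6=G/H$ is locally equivalent to an invariant structure on one of the following spaces:
\begin{itemize}
\item[(I)] those of types I$_1$, I$_2$, I$_3$;
\item[(II)] those of type II$_1$, those of type II$_2$ where $\ad x$ has only one pair $\pm\alpha$ of nonzero eigenvalues, and those of type II$_4$ with $\fr$ as in case A2;
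\item[(III)] a 6-dimensional Lie group;
\item[(IV$_1$)] $G^7/\exp(\R z)$, where $\g$ is any extension $0\to Z\to\g\to\f\to0$ of a 3-dimensional algebra $\f$ by a 4-dimensional module $Z\ni z$ from Table B;
\item[(IV$_2$)] $G^7/\exp(\R z)$, where $\g=\langle a,y\rangle+E+\R c$ for a symplectic space $(E^4,\omega)$, and
\begin{gather*}
[e,e']=\omega(e,e')c,\quad [a,e]=Ae,\quad [y,e]=\e e\qquad(e,e'\in E),\\
[a,c]=\tfrac12(\tr A)c,\quad [y,c]=2\e c,\quad [a,y]=qy+\kappa c\qquad(\e,q,\kappa\in\R,\ \e q=0).
\end{gather*}
Here $A\in\R\oplus\mathfrak{sp}(E)$ has no real eigenvalues, and $z\in E$ is a cyclic vector of $A$ with $\omega(z,Az)=0$.
\end{itemize}
Each space in (I) and (II) carries a non-degenerate invariant structure.
\end{theorem}

The next result shows that type IV cannot be omitted.

\begin{theorem}\label{T3}
On every space of type IV the invariant almost complex structures form a 10-dimensional manifold. On an open dense subset of it $J$ is non-degenerate and $\mathfrak{sym}(J)=\g$. For type IV$_2$, and for type IV$_1$ in case B1, such $J$ is not locally equivalent to any structure from Theorem \ref{T1}. In particular it is not locally left-invariant on a Lie group.
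\end{theorem}

Finally we return to arbitrary Nijenhuis tensors.

\begin{theorem}\label{T4}
If $\h$ is not solvable, then every invariant almost complex structure on $M^6=G/H$ is locally equivalent to one from Theorem \ref{T1}.
\end{theorem}

Integrable structures are locally of type III. So the types I--IV contain all local models, unless $N_J\neq0$ is degenerate and $\h$ is solvable and non-reductive. We do not classify this last case. In Section \ref{S6} we prove that the exception is necessary, and that no list of groups of bounded dimension can cover it.

\section{Reductive isotropy via representation theory}\label{S2}

Put $\m=\g/\h=T_oM$ and let $\pi:\g\to\m$ be the projection. By effectivity $\h$ contains no nonzero ideal of $\g$. For connected $H$, invariant almost complex structures are the elements $J\in\End_\h(\m)$ with $J^2=-1$. Writing $Jx$ for any preimage of $J\pi x$, we have
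\begin{equation}\label{N}
N_J(\pi x,\pi y)=\pi\bigl([Jx,Jy]-[x,y]\bigr)-J\pi\bigl([Jx,y]+[x,Jy]\bigr).
\end{equation}
Thus on $(1,0)$-vectors $N_J$ is $-4$ times the $(0,1)$-part of the bracket.

A subalgebra $\g'\subset\g$ is \emph{transitive} if $\g'+\h=\g$. Then $(\g',\g'\cap\h,J)$ defines locally the same structure. We make $\g$ as small as possible, a standard device in the theory of transitive actions \cite{O}. In this section we pass only to transitive ideals. The orbits of the corresponding normal subgroup are all open, so it is transitive on $M$. The new isotropy is an ideal of $\h$, so it stays reductive.

We use Mostow's theorem \cite{M}: a completely reducible group of automorphisms of a Lie algebra preserves a Levi subalgebra. Recall also that
$$
\n=[\g,\g]\cap\rad\g=[\g,\rad\g]
$$
is an ideal whose elements act nilpotently on $\g$.

\begin{lem}\label{L1}
Let $\h\ne0$ be reductive in $\g$, and suppose that no proper ideal of $\g$ is transitive. Then $\g=\s\ltimes\fr$ with $\s$ semi-simple and $\fr$ not necessarily solvable, and
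$$
\h=\{x+\varphi(x):x\in\h_0\}.
$$
Here $\h_0\subset\s$ is reductive in $\s$ and projects to a proper nonzero subalgebra $\h_i$ of each simple ideal $\s_i\subset\s$. The values of $\varphi$ are central elements of $\g$ lying in $[\g,\g]$.
\end{lem}

\begin{proof}
Every hyperplane containing $[\g,\g]$ is an ideal, so $\h\subset[\g,\g]$. Take an $\h$-invariant Levi subalgebra $\fl$ and write $x\in\h$ as $x_\fl+x_\n$ with $x_\fl\in\fl$, $x_\n\in\n$. Then $[x_\n,\fl]\subset\fl\cap\n=0$. Hence $x\mapsto x_\n$ is a homomorphism to a nilpotent algebra, and it vanishes on the semi-simple algebra $[\h,\h]$.

If $x$ is central in $\h$, then $\ad x$ is semi-simple. So is $\ad x_\fl$, first on $\fl$ and therefore on $\g$. These operators commute, so their difference $\ad x_\n$ is both semi-simple and nilpotent. Thus $x_\n$ is central in $\g$ for all $x\in\h$. By effectivity $x\mapsto x_\fl$ is injective; let $\h_0$ be its image.

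Let $\s$ be the sum of the simple ideals of $\fl$ to which $\h_0$ projects non-trivially, and let $\fr$ be the sum of the other simple ideals and the radical. If $\h_i=\s_i$, the kernel of $\g\to\s_i$ would be a proper transitive ideal.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume that no proper ideal is transitive. If $\h=0$ we have type III. Otherwise Lemma \ref{L1} gives an isomorphism of $\h_0$-modules $\m\simeq\s/\h_0\oplus\fr$. With $d_i=\dim\s_i/\h_i$ we get
$$
\textstyle\sum d_i\le\dim\s/\h_0=6-\dim\fr .
$$
By Schur's lemma, $\m$ has an invariant complex structure if and only if each absolutely irreducible submodule occurs with even multiplicity. Note also that $\varphi=0$ if $\dim\fr\le2$, because then $[\g,\g]$ contains no nonzero central element.

The proper nonzero reductive subalgebras of codimension $d\le6$ in complex simple Lie algebras are the following, where $\mathfrak t$ is a Cartan subalgebra:
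\begin{align*}
d=2:&\quad(\fsl_2,\mathfrak t);\\
d=4:&\quad(\fsl_3,\gl_2),\ (\so_5,\so_4);\\
d=5:&\quad(\fsl_3,\fsl_2),\ (\fsl_3,\so_3),\ (\so_6,\so_5);\\
d=6:&\quad(\fsl_3,\mathfrak t),\ (\so_5,\gl_2),\ (\so_5,\so_2\oplus\so_3),\ (\fsl_4,\gl_3),\ (\g_2,\fsl_3),\ (\so_7,\so_6).
\end{align*}
Indeed, an algebraic pair is the complexification of a compact pair. The compact group acts isometrically in dimension at most 6, so its dimension is at most 21, and the list is read off from \cite{D}. A non-algebraic subalgebra would have an algebraic hull with $d\le5$ and centre of dimension at least 2, and there is none.

If $\s_i$ is a complex algebra regarded as real, then $\s_i^\C$ has two simple factors, and $\h_i^\C$ is either diagonal or has proper projections to both. It follows that $\s_i=\fsl_2(\C)$. Then $\h_i$ is a real form ($d=3$), a Cartan subalgebra ($d=4$), or a real line in a Cartan subalgebra ($d=5$).

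\smallskip
\emph{Case 1: $\s$ is simple and $\dim\s>3$.} Here $\fr$ is too small to be a non-trivial $\s$-module, so $\g=\s\oplus\fr$. For $d=3$ and for the pairs $(\fsl_3,\so_3)$, $(\so_{n+1},\so_n)$, the module $\s/\h_0$ is absolutely irreducible. These are excluded. The other two subalgebras of $\fsl_2(\C)$ give types II$_3$ and II$_2$. The four real forms of $(\fsl_3,\fsl_2)$ give II$_1$.

In the remaining cases $(\s/\h_0)^\C$ is multiplicity free and has no trivial summand. So $J$ exists if and only if no irreducible summand is preserved by conjugation. For $(\g_2,\fsl_3)$ this excludes $\h_0=\fsl_3(\R)$ and leaves I$_1$. For $(\fsl_3,\mathfrak t)$ it says that there are no real roots, which is I$_3$. In the other four cases the summands are separated by nonzero weights of the one-dimensional centre of $\h_0$. The condition then says that $\h_0$ is the centralizer of an elliptic element. This gives I$_2$, I$_4$ and, for $(\fsl_3,\gl_2)$, type II$_3$.

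\smallskip
\emph{Case 2: $\s$ is not simple.} The tuple $(d_i)$ is $(2,2)$, $(2,3)$, $(3,3)$, $(2,4)$ or $(2,2,2)$. Except for $(2,2)$ we have $\h_0=\bigoplus\h_i$. A factor with $d_i=3$ contributes an absolutely irreducible summand of multiplicity one, so it is excluded. The tuples $(2,4)$ and $(2,2,2)$ give II$_3$.

For $(2,2)$, suppose first that $\h_0=\h_1\oplus\h_2$. Each root of $\s$ occurs once in $\m^\C$, so both $\h_i$ are elliptic. The 2-dimensional algebra $\fr$ is a trivial module or the standard module of a factor $\fsl_2(\R)$. This is II$_3$. Otherwise $\h_0=\R x$ and $\fr=\R$. The real eigenvalues of $x$ on $\m$ must have even multiplicity, which is the condition in II$_2$.

\smallskip
\emph{Case 3: $\dim\s=3$.} Now $\h_0=\R x$ and $\dim\fr=4$. If $\s$ acts non-trivially, the module $\fr$ is one of those in rows A2--A4 of Table A. In A3 the bracket vanishes, because the central element $-1$ of $SU(2)$ or $SL_2(\R)$ acts as $-1$. In A2 the adjoint summand lies in the radical of $\g$, so it is abelian. The other brackets in A2 and A4 follow from Schur's lemma and the Jacobi identity.

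For elliptic $x$ an invariant $J$ always exists. For hyperbolic $x$ the eigenvalues of $x$ on $\s/\h_0$ must occur again in $\fr$. This happens only in A2, and there all multiplicities equal two. So we obtain II$_4$. \qed

\section{Classification of non-degenerate structures}\label{S3}

Throughout this section $J$ is non-degenerate.

\subsection{Restrictions on the isotropy}
Let $\fp\subset\su(2,1)$ be the stabilizer of a null line $\m_1\subset\C^3$, and put $\m_0=\m_1^\perp$. In a suitable basis the elements of $\fp$ are upper triangular with diagonal $(\lambda,\bar\lambda-\lambda,-\bar\lambda)$, $\lambda\in\C$. The nilradical $\fu=\{\lambda=0\}$ is the 3-dimensional Heisenberg algebra; let $z$ span its centre. An element of $\fp$ acts on $\R z$ by $2\re\lambda$ and on $\fu/\R z\simeq\C$ by $2\lambda-\bar\lambda$.

The operator $z$ has kernel $\m_0$ and image $\m_1$. Every $v\in\fu\setminus\R z$ has kernel $\m_1$ and image $\m_0$, and $Jv^2$ is a nonzero real multiple of $z$. For $w\notin\m_0$ we have $\fu w+\m_1=\m_0$.

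Part (b) of the next lemma was proved in \cite{KW} for $\dim\h\ge3$, using normal forms. We instead regard $N_J$ as a sesquilinear form, as in \cite{Br}.

\begin{lem}\label{L2}
\begin{itemize}
\item[(a)] No ideal of $\g$ projects onto a complex line or a complex plane in $\m$.
\item[(b)] The algebra $\h$ acts faithfully on $\m$, as a subalgebra of $\su(3)$ or $\su(2,1)$.
\item[(c)] Either $\h$ is reductive in $\g$, or it is a non-diagonalizable subalgebra of $\fp$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Such a projection $\Pi$ would satisfy $N_J(\Pi\we\m)\subset\Pi$ by \eqref{N}. But $\dim\Pi\we\m>\dim\Pi$.

(b) Fix a complex volume form and put $B(X,Y)=\operatorname{vol}(X\we N_J^{-1}Y)$. This is a non-degenerate sesquilinear form. If $A$ is the action of an element of $\h$, then
$$
B(AX,Y)+B(X,AY)=(\tr A)B(X,Y).
$$
Taking traces gives $\tr A+\overline{\tr A}=3\tr A$, so $\tr A=0$. Thus $\h$ preserves the Hermitian forms $B_1,B_2$ defined by $B=B_1+iB_2$. The form $B_1+tB_2$ is non-degenerate for $t=i$, hence for some real $t$.

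An element of the first prolongation of a subalgebra of $\gl(\m,J)$ is complex bilinear. So \emph{a subalgebra containing no complex line has zero first prolongation}. If $x\in\h$ acts trivially on $\m$, then $(\pi y,\pi y')\mapsto\pi[[x,y],y']$ lies in the first prolongation of the image of $\h$. When this vanishes, as it does here, such $x$ form an ideal of $\g$, which is zero.

(c) If $\m$ is not completely reducible, it has a degenerate invariant subspace, hence an invariant null line. Suppose that $\m$ is completely reducible. It suffices to show that $\ad x$ is semi-simple for $x$ central in $\h$. Its nilpotent part $D$ is a derivation with $D\h=0$ and $D\g\subset\h$. From $\pi D[y,y']=0$ we see that $D$ lies in the first prolongation of $\h$. So $D=0$.
\end{proof}

\begin{lem}\label{L3}
If $\h\subset\fp$ is not diagonalizable and $\re\lambda=0$ on $\h$, then $\h\subset\fu$.
\end{lem}

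\begin{proof}
Suppose that $\lambda(x)=i$ for some $x\in\h$. We may assume that $x$ is not semi-simple on $\m$. Indeed, either $\h=\R x$, or $\h\cap\fu\neq0$. In the latter case $z\in\h$, as $x$ is irreducible on $\fu/\R z$, and a semi-simple $x$ can be replaced by $x+z$.

On the real space $\m$ the minimal polynomial of $x$ is then $(t^2+1)^2(t^2+4)$, of degree 6. So $J$ is a polynomial in $x$. By Lemma \ref{L2}(a) every nonzero ideal of $\g$ is transitive. A transitive abelian ideal would give $N_J=0$, so $\g$ is semi-simple. The generalized kernel of $\ad x$ is self-normalizing and lies in the abelian algebra $\langle x,z\rangle$. It is thus a Cartan subalgebra, and $\ad x$ is semi-simple. This is a contradiction.
\end{proof}

\subsection{The reductive models}

\begin{prop}\label{P1}
The spaces of types I and II in Theorem \ref{T1} that carry a non-degenerate invariant structure are exactly those named in Theorem \ref{T2}.
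\end{prop}

\begin{proof}
The spaces I$_4$ are symmetric, so $N_J=0$. In II$_3$ the tangent space of each factor is a sum of isotypic components of $\m$, hence complex. The same holds for $\pi(\fr)$ in II$_4$, except in case A2. Lemma \ref{L2}(a) excludes these spaces. In II$_2$ the eigenvalues of $x$ on $(\m,J)$ are $0,\alpha,\alpha'$. By Lemma \ref{L2}(b) they sum to zero and are permuted by $\alpha\mapsto-\bar\alpha$. So $\alpha'=-\alpha$, and $\alpha$ is real or imaginary, which is the stated condition.

Non-degenerate structures on I$_1$ and II$_1$ are given in \cite{AKW}, and on I$_2$ in \cite[Theorem 1]{KW}. On I$_3$ take the usual 3-symmetric structure, whose $(1,0)$-space has the roots $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. The sum of any two of them is minus the third, so it is non-degenerate.

In the remaining cases
$$
\g^\C=\bigl(\fsl_2\otimes\C[\tau]/(\tau^2-\delta)\bigr)\rtimes\C y,\qquad \ad y=\e\tau\p_\tau ,
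$$
with $(\delta,\e)=(1,0)$ for II$_2$ and $\delta=0$ for II$_4$. Here $\h^\C=\C h$ for a standard basis $e,f,h$ of $\fsl_2$. For generic $p,q,\nu\in\C$ the vectors
$$
X_+=e(1+p\tau),\qquad X_-=f(1+q\tau),\qquad X_0=y+\nu h\tau
$$
span an invariant subspace of $\m^\C$ transversal to its conjugate. Modulo this subspace and $\h^\C$ we have $[X_+,X_-]\equiv(p+q)h\tau$ and
$$
[X_0,X_+]\equiv\bigl(\e p+2\nu(1-\delta p^2)\bigr)e\tau,\qquad
[X_0,X_-]\equiv\bigl(\e q-2\nu(1-\delta q^2)\bigr)f\tau .
$$
For generic parameters these three classes are independent.
\end{proof}

\subsection{Reduction to one-dimensional isotropy}
Call $(\g,\h)$ \emph{minimal} if no proper subalgebra of $\g$ is transitive. Then $\h$ lies in every subalgebra of codimension one. In particular $\h\subset[\g,\g]$.

\begin{prop}\label{P2}
If $(\g,\h)$ is minimal and $\h$ is not reductive in $\g$, then $\h=\R z\subset\n$.
\end{prop}

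\begin{proof}
By Lemma \ref{L2}(c), $\h\subset\fp$ and $\h$ is not diagonalizable.

\smallskip
\emph{Step 1: $\h\subset\fu$.} An element $x\in\h\subset[\g,\g]$ has zero trace on $\g$ and on $\m$, hence on $\h$ and on $\h\cap\fu$. If $\h\cap\fu\ne0$, the last trace is a positive multiple of $\re\lambda(x)$. If $\h\cap\fu=0$, then $\h$ is abelian, and an element with $\re\lambda\neq0$ would have distinct eigenvalues and diagonalize $\h$. So $\re\lambda=0$ on $\h$, and Lemma \ref{L3} applies. In particular $\dim\g\le9$, and $\h$ acts nilpotently on $\g$.

\smallskip
\emph{Step 2: $\h\subset\n$.} Otherwise $\h$ has a nonzero image $\h'$ in a simple quotient $\s=\g/\mathfrak i$. As $\h'$ consists of nilpotent elements, $\s$ is $\fsl_2(\R)$, $\fsl_2(\C)$, $\fsl_3(\R)$ or $\su(2,1)$. In the first two cases $\h'$ lies in the nilradical of a Borel subalgebra. It cannot fill this nilradical, since then the preimage of the opposite Borel subalgebra would be transitive. This excludes $\fsl_2(\R)$.

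For $\s=\fsl_2(\C)$ we get $\dim\h'=1$, so $\dim\pi(\mathfrak i)=1$. Elements of $\h\cap\mathfrak i$ are complex linear and map $\m$ into this real line, so they vanish. Hence $\g=\s\oplus\R$ and $\h=\h'$. The generator of $\h$ then has real Jordan blocks of sizes $3,2,1$ on $\m$. This is impossible for a complex linear operator.

If $\dim\s=8$, then $\g$ is $\s$ or $\s\oplus\R$, and $\h\subset\s$ has dimension at least 2. So $\h$ contains an element $v\notin\R z$, and $v^2\ne0=v^3$ on $\m$. A minimal nilpotent element has $(\ad v)^2\s=\R v$. Thus $v$ is principal, with blocks of sizes $5,3$ on $\s$. Then $\h$ contains the 3-dimensional space $\R v+(\ad v)^3\s$, and so equals it. The blocks of $v$ on $\m$ are again $3,2,1$, a contradiction.

\smallskip
\emph{Step 3: $\h=\R z$.} Suppose that $\h$ contains some $v\notin\R z$, and put $\fk=\pi^{-1}(\m_0)$. The projection of any ideal containing $v$ contains $v\m=\m_0$, and strictly so by Lemma \ref{L2}(a). Since $\h\subset\n\ne\g$, we obtain
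$$
\fk\subset\n\subset\g,\qquad \n=\fk+\R b,\qquad \g=\n+\R a,
$$
where both inclusions have codimension one. We choose $a,b$ with $\pi b=J\pi a$, and write $\n'=[\n,\n]$.

\smallskip
(i) Let $\h=\fu$. Then $\pi(\n')\supset\fu\,\pi(\n)=\m_0$. As $\n$ is nilpotent and $\h\ne\n$, we have $\h+\n'\neq\n$. So $\pi(\n')=\m_0$, contrary to Lemma \ref{L2}(a).

\smallskip
(ii) Let $\h=\R v$. The ideal generated by $v$ is $\n$, so $v$ is a cyclic vector for $\ad a$ on $\n/\n'$. An invariant hyperplane in $\n/\n'$ would give a subalgebra of codimension one in $\g$ not containing $v$. So $\ad a$ has no real eigenvalue on $\n/\n'$.

The space $\n'$ contains the independent vectors $[v,b]$, $[v,[v,b]]$, $[v,[v,a]]$. Hence $\n/\n'$ is irreducible of dimension 2, with basis $v,[v,a]$. The next quotient of the lower central series of $\n$ is spanned by $w=[v,[v,a]]$. The third is a quotient of the irreducible module $(\n/\n')\otimes w$. Now $[w,v]\in\h=\R v$ and $\ad w$ is nilpotent, so $[w,v]=0$. Thus the third quotient vanishes and $\dim\n=3$, whereas $\dim\n=6$.

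\smallskip
(iii) Let $\dim\h=2$. Then $\h=\langle v,z\rangle$ is abelian, and we scale $z$ so that $z=Jv^2$ on $\m$. The space $\fk_1=\pi^{-1}(\m_1)=\h+(\ad v)^2\g$ normalizes $\h$. It commutes with $z$, because $(\ad v)^2[z,\g]\subset[v,\h]=0$. As it acts nilpotently, $[\fk_1,v]\subset\R z$. Therefore $[z,[v,\g]]=[v,[z,\g]]\subset\R z$. So $\fk=\h+[v,\g]$ normalizes $\R z$, and by nilpotency it is the centralizer of $z$. Being a subalgebra of codimension one in the nilpotent algebra $\n$, it contains $\n'$. Hence the centralizer of $\n'$, which is an ideal of $\g$, contains $z$ and $[z,\g]$.

Put
$$
a_1=[v,a],\quad b_1=[v,b],\quad b_2=[v,b_1],\quad c=[z,a],\quad d=[z,b].
$$
Then $b_1,b_2,d\in\n'$, $\pi c=\pi b_2\ne0$ and $\pi d=J\pi b_2$. Write $c=b_2+\xi v+\zeta z$. We have $0=[c,b_1]=[b_2,b_1]+\xi b_2$. As $\ad b_1$ is nilpotent, $\xi=0$.

It follows that $I=\n'+\R z\subset\fk$ is an ideal of $\g$. By Lemma \ref{L2}(a), $\pi(I)=\m_1+\R\pi b_1$, and so $I\cap\h=\R z$. Thus $I=\langle z,c,d,b_1\rangle$. Its centre contains $z,c,d$, so $I$ is abelian.

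The ideal $\fk=I+\langle v,a_1\rangle$ of $\n$ is not an ideal of $\g$, by Lemma \ref{L2}(a). Hence $[a,a_1]\equiv\mu b$ modulo $\fk$ with $\mu\ne0$. Applying $\ad z$ gives
$$
\mu d=[c,a_1]=[b_2,a_1]=[v,[b_1,a_1]]-[b_1,[v,a_1]].
$$
The last term lies in $[I,I]=0$. The preceding one lies in $[v,I]$, which projects to $\R\pi b_2$. So $J\pi b_2\in\R\pi b_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Replace $\g$ by a minimal transitive subalgebra. If the isotropy is reductive, Section \ref{S2} and Proposition \ref{P1} apply, since their arguments concern only the Lie algebras. Otherwise $\dim\g=7$ and $\h=\R z\subset\n$.

The normalizer of $\h$ is $\fk=\pi^{-1}(\m_0)$. For $x\in\g$ the element $[z,x]$ lies in $\fk\cap\n$, so it commutes with $z$. Thus $(\ad z)^2=0$. Let $Z\subset\n$ be the ideal of $\g$ generated by $z$. The centralizer of $z$ in $Z$ is $Z\cap\fk$.

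\smallskip
\emph{Case 1: $Z\subset\fk$.} The centre of $Z$ is an ideal of $\g$ containing $z$, so $Z$ is abelian. By Lemma \ref{L2}(a), $\m_1\subsetneq\pi(Z)\subsetneq\m_0$. So $Z$ is a 4-dimensional module over the 3-dimensional algebra $\f=\g/Z$. If $\fk$ acted by scalars on $\g/\fk$, formula \eqref{N} would give $N_J(\m_0\we\m)\subset\m_0$. Therefore:
\begin{itemize}
\item[$(*)$] $z$ generates $Z$, the stabilizer of $\R z$ in $\f$ is a line $\R y$, and $\ad y$ is not scalar on $\f/\R y$.
\end{itemize}
The triples in Table B satisfy $(*)$. We show that ours is one of them.

Let $\f$ be simple. Since $z\in[\g,\g]$, the module $Z$ has no trivial summand. So it is $\mathbb H$, $2U=\operatorname{Mat}_2(\R)$ or $S^3U$, where $U$ is the standard module of $\fsl_2(\R)$. In the first two cases a generator is invertible, and its line has zero stabilizer. The line of a binary cubic has a one-dimensional stabilizer exactly when the cubic has one double and one simple root. This is B1.

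Let $\f$ be solvable. It has a 2-dimensional abelian ideal $W$. If $y\notin W$, then $Z$ is a quotient of the polynomial algebra $S(W)$ with $z=1$. The element $y$ acts as the derivation extending $\ad y|_W$, plus a scalar. This is B2.

Suppose that $y\in W$. Choose $x\notin W$ and put $y'=[x,y]$, so that $W=\langle y,y'\rangle$ by $(*)$. Let
$$
yz=\mu z,\qquad P=y-\mu,\qquad u=y'z,\qquad T=\langle z,xz,u\rangle .
$$
The map $(w,w')\mapsto ww'z\bmod T$ is a symmetric form on $\f/\R y$, which $\ad y$ multiplies by a scalar. As $\ad y$ is nilpotent, it annihilates the form. So $y'$ lies in the kernel of the form, that is, $\f u\subset T$.

We have $Pz=Pu=0$ and $Pxz=-u$, so $T\cap\ker P=\langle z,u\rangle$. This plane is preserved by $y'$. Elements of $[\f,\f]$ act nilpotently, so $y'u=0$ and $[x,y']u=0$. Then $Pxu=0$ and $y'xu=0$, whence $xu=ru$ for some $r\in\R$. Thus $\R u$ is a submodule. In $Z/\R u$ the weight space of the ideal $W$ containing $z$ is a submodule, so it is everything. Hence $P$ has image $\R u$, and $z$ is cyclic for $x$ on $Z/\R u$.

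Put $Y=r-x$. Then $YP=0$, $y'=PY$ and $[x,y']=PY^2$. The relation $[x,y']=py+qy'$ in $\f$ gives $p\mu=0$ and $P(Y^2-qY-p)=0$. Set $z'=Yz$ and $u'=(Y^2-qY-p)z$. Then $z,z',u',u$ is a basis, and $\ker P\cap\ker PY=\langle u',u\rangle$ is $Y$-invariant. This is B3.

\smallskip
\emph{Case 2: $Z\not\subset\fk$.} Now $F=[Z,Z]\ne0$. The $\g$-module $E=Z/F$ has dimension at least 2 and is generated by $z$. The line of $z$ in $E$ is invariant under $\fk+Z$. So $\fk+Z$ has codimension one in $\g$. Take $a\notin\fk+Z$ and put $A=\ad a$. Then $E$ is spanned by the vectors $e_j=A^jz$.

The subalgebra $Z\cap\fk$ has codimension one in the nilpotent algebra $Z$, so it contains $F$. The centralizer of $F$ is then an ideal containing $z$, and $F$ is central in $Z$. The bracket induces an $A$-equivariant surjection $\omega:\Lambda^2E\to F$. Since $(\ad z)^2=0$, it annihilates $e_0\we e_1$, and hence the vectors $A^j(e_0\we e_1)$:
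$$
e_0\we e_1,\quad e_0\we e_2,\quad e_0\we e_3+e_1\we e_2,\quad\dots
$$
If $\dim E\le3$, these span $\Lambda^2E$, which is impossible. If $\dim E=5$, then $\g=\R a+Z$, and an $A$-invariant hyperplane in $E$ contradicts minimality. So $\dim E=4$. The next two vectors are then $2e_1\we e_3$ and $2e_2\we e_3$, modulo terms with smaller sum of indices. Thus the first five are independent, and $F=\R c$. As $z$ is not central in $Z$, we have $\omega(e_0,e_3)=-\omega(e_1,e_2)\ne0$. So $\omega$ is symplectic and $Z$ is the 5-dimensional Heisenberg algebra.

Identify $E$ with a complement to $\R c$ in $Z$ containing $z$. Each derivation of $Z$ is the sum of an inner derivation and one preserving $E$. Hence $\g=\mathfrak b\oplus E$ as a vector space, where $\mathfrak b=\{x:[x,E]\subset E\}$ is a subalgebra. We may write $\mathfrak b=\langle a,y,c\rangle$ with $[y,z]=\e z$, and $\mathfrak b$ acts on $E$ through $\R\oplus\mathfrak{sp}(E)$. There is no invariant hyperplane $E'\subset E$, since $\mathfrak b+E'$ would be a transitive subalgebra.

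Let $[a,y]=pa+qy+\kappa c$. By induction, $y$ preserves each subspace $\langle e_0,\dots,e_j\rangle$, so its eigenvalues are real. If $p\ne0$, all weights of the solvable algebra $\mathfrak b$ on $E$ would be real, and an invariant hyperplane would exist. So $p=0$. If $q\neq0$, then $y$ acts nilpotently on $E$; thus $\e q=0$. It follows that the $\e$-eigenspace of $y$ is $A$-invariant, so $y$ acts on $E$ as the scalar $\e$. Finally $A$ has no real eigenvalue, as there is no invariant hyperplane. This is IV$_2$. \qed

\section{Symmetry algebras of the models of type IV}\label{S4}

Here we prove Theorem \ref{T3}. Let $(\g,\R z)$ be of type IV and put $D=\ad z$. In both types $D^2=0$, and $z$ has real rank 2 on $\m$. Its centralizers in $\gl_6(\R)$ and $\gl_3(\C)$ have real dimensions 20 and 10. So the complex structures commuting with $z$ form a manifold of dimension 10.

Let $\fk$ be the normalizer of $\R z$, with $[x,z]=\chi(x)z$ for $x\in\fk$, and let $\fk_1=\R z+D\g$. From $D^2=0$ we get $[D\g,D\g]=0$ and $[\g,\fk_1]\subset\fk$. Moreover
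\begin{equation}\label{D}
[x,Dx']=D[x,x']+\chi(x)Dx'\qquad(x\in\fk,\ x'\in\g).
\end{equation}
So the bracket induces a representation $\rho$ of $\fk/\fk_1$ on $\g/\fk$ and a symmetric map
$$
\sigma:S^2(\g/\fk)\to\fk/\fk_1,\qquad\sigma(x,x')=[x,Dx'] .
$$
The representation $\rho$ is not scalar. This is $(*)$ in type IV$_1$; in type IV$_2$ the operator $\rho(A^2z)$ is nilpotent and nonzero. Also $\sigma\ne0$, since otherwise $z$ would lie in the 3-dimensional ideal $\fk_1$.

An invariant $J$ is given by $(1,0)$-vectors $X_3\in\g^\C$, $X_2\in\fk^\C$ and $X_1=DX_3$. The only condition is that $X_3$ and $X_2$ have non-real directions in $(\g/\fk)^\C$ and $(\fk/\fk_1)^\C$. Let $\phi^j$ and $\theta^j$ denote the coefficients of $X_j$ and $\bar X_j$ modulo $z$. Put
$$
P_1=[X_2,X_3],\qquad P_2=[X_3,X_1],\qquad P_3=[X_1,X_2].
$$
Up to a factor, $N_J$ has the matrix $n_{jl}=\theta^j(P_l)$. By \eqref{D},
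$$
n=\begin{pmatrix}n_{11}&n_{12}&-\alpha\\ n_{21}&\beta&0\\ \alpha&0&0\end{pmatrix},\qquad
\alpha=\frac{X_3\we\rho(X_2)X_3}{X_3\we\bar X_3},\qquad
\beta=\frac{X_2\we\sigma(X_3,X_3)}{X_2\we\bar X_2},
$$
where the wedge products are evaluated by real area forms on $\g/\fk$ and $\fk/\fk_1$. The denominators are imaginary. The numerators are nonzero holomorphic polynomials with real coefficients, so their ratio cannot be imaginary on an open set. Thus generically $\alpha\beta\ne0$, which is non-degeneracy, and $\beta/\alpha\notin i\R$.

Let $\tilde\h$ be the isotropy in $\mathfrak{sym}(J)$, which is finite-dimensional by \cite{K}. By Lemma \ref{L2}(b) it preserves the tensor $\sum n_{jl}\bar X_j\otimes X_l$ and its conjugate. So it commutes with the operator $K=n(n^*)^{-1}$ on $\m^{0,1}$. The eigenvalues of $K$ are $\tau=-\alpha/\bar\alpha$, which is double, and $\beta/\bar\beta\ne\tau$. The matrix $n-\tau n^*$ vanishes outside its upper left $2\times2$ block. The determinant of this block is
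\begin{equation}\label{det}
(n_{11}-\tau\bar n_{11})(\beta-\tau\bar\beta)-(n_{12}-\tau\bar n_{21})(n_{21}-\tau\bar n_{12}).
\end{equation}

Replace $X_3$ by $X_3+t\bar X_1$, $t\in\C$. Then $\theta^1$ becomes $\theta^1-t\phi^3$ and $P_1$ becomes $P_1+t[X_2,\bar X_1]$, while the other $\theta^j$ and $P_l$ do not change. So only the entry $n_{11}$ changes. By \eqref{D} it changes by $t\gamma$, where
$$
\gamma=\chi(X_2)+\theta^3(\rho(X_2)\bar X_3)-\phi^3(\rho(X_2)X_3)=\chi(X_2)+i\tr\bigl(J\rho(X_2)\bigr).
$$
Any open set of complex structures on the plane $\g/\fk$ affinely spans the traceless operators, and $\rho(X_2)$ is not scalar. So $\gamma\ne0$ generically. Consequently \eqref{det} is nonzero for an open dense set of $J$.

For such $J$ the operator $K$ has Jordan blocks of sizes 2 and 1 with different eigenvalues. Its commutant is abelian, and the nilpotent elements of the commutant have rank at most 1. Thus $\tilde\h$ is abelian and contains $z$. So it is a non-diagonalizable subalgebra of $\fp$ with $\re\lambda=0$. Lemma \ref{L3} gives $\tilde\h\subset\fu$, and the rank condition gives $\tilde\h=\R z$. Hence $\mathfrak{sym}(J)=\g$.

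The isotropy $\R z$ is not reductive in $\g$. So if $J$ occurred in Theorem \ref{T1}, then $\g$ would have a 6-dimensional transitive subalgebra. Its intersection with the ideal $Z$ generated by $z$ would give a $\g$-invariant hyperplane in $Z/[Z,Z]$. There is none in case B1 or in type IV$_2$. \qed

\begin{rk}
For an explicit model of type IV$_2$ take $E=\C^2$ with the standard K\"ahler form, $A=\operatorname{diag}(i,-2i)$, $z=(\sqrt2,1)$ and $\e=q=\kappa=0$.
\end{rk}

\section{Structures with non-solvable isotropy}\label{S5}

Here we prove Theorem \ref{T4}. Choose a 3-dimensional simple subalgebra $\s\subset\h$. The kernel of the isotropy representation is nilpotent, so $\s$ acts faithfully on $\m$. If $N_J=0$, then $J$ is locally of type III. If $N_J$ is non-degenerate, then $\h$ is reductive in $\g$ by Lemma \ref{L2}(c), as $\fp$ is solvable. So let $N_J\neq0$ be degenerate.

By Schur's lemma the complex $\s$-module $\m$ is then reducible. Thus $\m=V\oplus L$, with $V=\C^2$ standard and $L=\C$ trivial. The corresponding group $S=SU(2)$ or $SL_2(\R)$ contains an element acting as $-1$ on $V$ and as $1$ on $L$. We call a tensor \emph{odd} if this element changes its sign. Odd invariant tensors vanish.

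Up to factors, $V$ has one $S$-invariant $(2,0)$-form $\Omega$, one invariant $(1,1)$-form $\omega$ and one invariant antilinear operator $j$. The commutant of $j$ in $\gl_2(\C)$ is $\R\oplus\s$. The tensor $N_J$ has two components, $\Lambda^2V\to L$ and $L\otimes V\to V$, and exactly one of them is nonzero.

\subsection{The image of $N_J$ is $V$}\label{S51}
Then $V$ defines an invariant distribution, and we may take $N_J(\ell,v)=\bar\ell\,jv$. Let an element of $\h$ act by $A$ on $V$ and by $l\in\C$ on $\m/V$. Invariance of $N_J$ gives $Aj-jA=\bar l j$. Thus $A\in a+\s$ for a scalar $a\in\C$, and $l=\bar a-a$.

As $N_J(V,V)=0$, the Levi form $\Lambda^2_\R V\to\m/V$ of the distribution is a combination of $\Omega$ and $\omega$. Suppose it is nonzero. Its invariance gives $l=2a$ or $l=a+\bar a$, and in both cases $a=l=0$. So the $(1,0)$-form $\theta$ annihilating $V$ is invariant. The $(2,0)$-part or the $(1,1)$-part of $d\theta$ is non-degenerate on $V$, and the corresponding orthogonal complement of $V$ is $\h$-invariant. Hence the image of $\h$ in $\gl(\m)$ is $\s$. As in Lemma \ref{L2}(b) we get $\h=\s$, and Theorem \ref{T1} applies.

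Now suppose that the distribution is integrable. The obstruction for $J$ to descend to the local leaf space is odd, so this space has a holomorphic coordinate $w$. Put $j_w=N_J(\ell,\cdot)$ on the leaves, where $dw(\ell)=1$. The logarithmic derivative of the scalar $j_w^2$ along the leaves is odd, so it vanishes. On each leaf $(J,j_w)$ is a structure with Lie algebra $\R\oplus\s$. This algebra has zero first prolongation, and the intrinsic torsion is odd. So there is a unique torsion-free connection preserving $J$ and $j_w$ (the Obata connection), and it does not depend on the choice of $w$.

Since $\Lambda^2_\R V^*\simeq\R^3\oplus\s$, the $S$-invariant curvature of this connection has the form $\gamma\otimes1+\kappa Q$. Here $\gamma$ is a 2-form and $Q$ is the projection $\Lambda^2_\R V\to\s$. After lowering an index with an $S$-invariant metric, the first term has zero alternation and $Q$ does not. So the first Bianchi identity gives $\kappa=0$, and then $\gamma=0$.

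We can therefore choose coordinates $u\in\C^2$ that are affine on the leaves, and in which $j_w$ is a multiple of the standard $j$. The $(1,0)$-forms are $dw$ and $du-\Psi\,d\bar w$, and $N_J$ is represented by $\p\Psi/\p\bar u$. The tensor $\p^2\Psi/\p u^2$ is odd. Hence
$$
\Psi=\varphi(w)\,ju+B(w)u+b(w),\qquad\varphi\ne0,
$$
with smooth coefficients. Translation by a local solution of the elliptic system $u_{\bar w}=\Psi$ removes $b$. Multiplication of $u$ by a function removes the trace of $B$. Then $B\,d\bar w$ is the $(0,1)$-part of an $\s$-connection on the leaf space. Its curvature is an invariant tensor with values in $\s$, so it vanishes. Thus we can arrange that $\Psi=\varphi(w)\,ju$.

Every symmetry of $J$ is affine along the leaves and projects to a Killing field of $|\varphi|^2|dw|^2$. Real dilations of $u$ are symmetries, so the linear part of a symmetry is again one. A vertical linear field $u\mapsto P(w)u$ is a symmetry if and only if
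\begin{equation}\label{P}
P_{\bar w}=0,\qquad Pj_w=j_wP .
\end{equation}
Here this means that $P\in\R\oplus\s$ is constant. So the linear symmetries form an extension $\g'$ of a transitive algebra of Killing fields on a surface by $\R\oplus\s$. The algebra $\R\oplus\s$ acts locally simply transitively on an open dense subset of $V$. Hence $\g'$ is transitive near a generic point, and by homogeneity it suffices to describe $J$ there.

If the algebra of Killing fields has a 2-dimensional transitive subalgebra, then $J$ is of type III. Otherwise $\g'=\su(2)\oplus\s\oplus\R$, with isotropy spanned by some $x_1+x_2+x_3$. If $\s=\fsl_2(\R)$ and $x_2\ne0$, a Borel subalgebra of $\s$ not containing $x_2$ yields a complementary subalgebra, and $J$ is of type III. In the other cases the isotropy is reductive.

\subsection{The image of $N_J$ is $L$}
Now $L$ defines an invariant distribution. It is integrable, since its Levi form is odd. Consider the tensor
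$$
C(\ell,v)=(\mathcal L_\ell J)v\bmod L,\qquad \ell\in L,\ v\in\m/L .
$$
It is antilinear in $v$, and it is complex linear in $\ell$ because $N_J(\ell,\cdot)=0$. So $C(\ell,v)=c\,\ell\,jv$ for some $c\in\C$.

\smallskip
\emph{Case 1: $c\ne0$.} Let an element of $\h$ act by $A$ on $\m/L$ and by $l$ on $L$. Invariance of $C$ gives $A\in a+\s$ with $l=a-\bar a$. Invariance of $N_J$ gives $l=2\bar a$. So $a=l=0$, the form $\Omega$ is $\h$-invariant, and $\h$ acts through $\s\ltimes\Hom_\C(V,L)$.

Let $\theta$ be the coordinate on $L$. At the point $o$, $S$-invariance gives
$$
(d\Omega)^{2,1}=c'\theta\we\omega+c''\bar\theta\we\Omega .
$$
Here $c'\neq0$, since $c\ne0$ means that $\mathcal L_\ell\Omega$ is not of type $(2,0)$. An element $\beta\in\Hom_\C(V,L)$ coming from $\h$ satisfies $c'\beta\we\omega+c''\bar\beta\we\Omega=0$. For $\beta\ne0$ this cannot hold for both $\beta$ and $i\beta$. So the image of $\h$ contains no complex line, and $\h$ acts faithfully, as in Lemma \ref{L2}(b).

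If $\h=\s$ we are done. Otherwise $\s=\fsl_2(\R)$, $\h=\s\ltimes U$, and $\g\simeq\s+3U+2\R$ as an $\s$-module. Note that $U\subset\h$ maps $V$ onto $L$.

Suppose that $\s$ is a Levi subalgebra. Then $\pi(\n)$ contains $V$, hence also $L$. So $\n$ contains the 2-dimensional centralizer of $\s$. This centralizer acts on $\g/\pi^{-1}(L)=U\otimes\R^2$ through nilpotent $2\times2$ matrices. Thus one of its nonzero elements $\ell$ acts trivially. Then $C(\pi\ell,\cdot)=0$, a contradiction.

So $\s$ lies in a larger Levi subalgebra $\fl$. It contains the adjoint module once and the trivial module at most twice. Hence $\fl$ is simple, and it is neither $\fsl_2(\C)$ nor a form of $\so_5$. Thus $\dim\fl=8$, the radical $U+\R$ is a non-trivial real $\fl$-module, and $\g=\fsl_3(\R)\ltimes\R^3$. We have $\h\cap\R^3=0$, for otherwise $\pi(\R^3)$ would be a real line containing $L$. So $\h$ projects isomorphically onto the derived algebra of a maximal parabolic subalgebra of $\fsl_3(\R)$. The preimage in $\g$ of the radical of the opposite parabolic is a complement to $\h$. Hence $J$ is of type III.

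\smallskip
\emph{Case 2: $c=0$.} Then $J$ descends to an integrable structure on the local leaf space $X$. Choose holomorphic coordinates $u^1,u^2$ on $X$, and a coordinate $w$ that is holomorphic along the leaves. The $(1,0)$-forms are $du^1$, $du^2$ and $dw+\Psi$, where $\Psi=\Psi_1d\bar u^1+\Psi_2d\bar u^2$. As $N_J(L,\cdot)=0$, the form $\Psi$ is holomorphic in $w$. The tensor $N_J$ is given by the nonzero field
$$
[\p_{\bar u^1}-\Psi_1\p_w,\ \p_{\bar u^2}-\Psi_2\p_w]=F\p_w ,
$$
which is canonical on each leaf up to a constant factor. Choose $w$ so that $F_w=0$. This fixes $w$ up to leafwise affine changes, and $\Psi_{ww}$ is an odd tensor. So $\Psi=\alpha w+\beta$ for $(0,1)$-forms $\alpha,\beta$ on $X$.

The condition $F_w=0$ says that $\bar\p\alpha=0$, so rescaling $w$ makes $\alpha=0$. Then $\bar\p\beta=f\,d\bar u^1\we d\bar u^2$, with $f\ne0$, is canonical up to a holomorphic factor. Hence the form $\p\bar\p\log f$ on $X$ is invariant.

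If this form vanishes, $f$ is the product of a holomorphic and an antiholomorphic function. Changing $w$ and $u$ we obtain $f=1$ and $\beta=\bar u^1d\bar u^2$. The coframe $du^1,du^2,dw+\beta$ has constant structure functions, so $J$ is of type III.

Otherwise, by $S$-invariance and homogeneity, $\p\bar\p\log f$ is a constant multiple of the form of an invariant pseudo-K\"ahler metric $g$ on $X$. Its curvature is $S$-invariant, so its holomorphic sectional curvature is constant. The 1-form $\bar\p\log(f/\det g_{a\bar b})$ does not depend on the coordinates and is odd, so it vanishes. Therefore the Ricci form, and with it the curvature, is nonzero.

The holomorphic Killing fields of $X$ thus form $\su(3)$ or $\su(2,1)$. Let $\m'\simeq T_oX$ be the $(-1)$-eigenspace of the symmetry at $o$. The image of $\g$ is transitive and contains $\s$. So it contains $\m'$ and is the whole algebra. The kernel acts by affine maps of the leaves, so it is solvable. We may therefore regard $\m'$ as a subspace of a Levi subalgebra of $\g$ containing $\s$, and then $\pi(\m')=V$. The identity $[Jx,Jy]=[x,y]$ holds on $\m'$, so \eqref{N} gives $N_J(V,V)=0$. This contradiction completes the proof of Theorem \ref{T4}. \qed

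\section{Concluding remarks}\label{S6}

Every model of types I--IV has a transitive symmetry algebra of dimension at most 15. One might hope that these types contain all homogeneous structures in dimension 6. This is false.

\begin{theorem}\label{T5}
For each integer $k\ge1$ there is a homogeneous almost complex structure $J_k$ on $\C\times T^*S^2$ such that every transitive Lie algebra of local symmetries of $J_k$ has dimension at least $2k+4$.
\end{theorem}

The construction uses the known correspondence between real Cauchy--Riemann operators and almost complex structures on total spaces of vector bundles; see for instance \cite[\S3.2]{DW}.

\begin{proof}
Let $w$ be a stereographic coordinate on $S^2$, let $u_1\in\C$, and write covectors as $u_2\,dw$. Define $J_k$ by the $(1,0)$-forms
$$
dw,\qquad du_1-\bar u_2\,d\bar w,\qquad du_2+\psi\,\bar u_1\,d\bar w,\qquad\text{where }\psi=\frac{k(k+1)}{(1+|w|^2)^2}.
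$$
This structure is globally defined and $SO(3)$-invariant. Its pseudoholomorphic sections are $(f,\p\bar f)$, where $f$ is a complex function with $\Delta f=-k(k+1)f$. Translations by such sections preserve $J_k$. Spherical harmonics of degree $k$ have arbitrary 1-jets at a point. Together with the rotations they therefore give a transitive Lie group.

The image of the Nijenhuis tensor is the vertical distribution. In the notation of \S\ref{S51}, $j_w$ is a constant multiple of $u\mapsto(\bar u_2,-\psi\bar u_1)$, which is constant on each fibre. As there, every local symmetry projects to a Killing field of the round metric and is affine on the fibres, and its linear part is a symmetry.

For $P=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, equations \eqref{P} say that the entries are holomorphic, $d=\bar a$ and $\bar c=-\psi b$. As $\log\psi$ is not harmonic, $b=c=0$ and $a$ is constant. Hence
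$$
\mathfrak{sym}(J_k)=(\so(3)\oplus\R^2)\ltimes\mathcal E,
$$
where $\mathcal E$ is the space of local solutions of $\Delta f=-k(k+1)f$.

Let $\g$ be a finite-dimensional transitive subalgebra. It projects onto $\so(3)$, which has no 2-dimensional subalgebra. So its image in $\so(3)\oplus\R^2$ contains $\so(3)$. As $\dim\g\ge6$, the space $\g\cap\mathcal E$ is a nonzero $\so(3)$-module. The Casimir operator $\Delta$ acts on it by $-k(k+1)$, so its dimension is at least $2k+1$. Thus $\dim\g\ge2k+4$.
\end{proof}

For $k\ge6$ the structure $J_k$ is therefore of none of the types I--IV. A classification for degenerate $N_J$ and solvable non-reductive isotropy has to contain infinite series of this kind, and we leave it open. We also leave open the global versions of Theorems \ref{T2} and \ref{T4}, since a transitive subalgebra that is not an ideal need only have an open orbit.

\appendix
\section{Tables of the algebraic data}

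Below $U$ is the standard module of $\fsl_2(\R)$, and $\mathbb H$ is the standard module of $\su(2)$. All parameters are real, and brackets that are not described vanish.

\begin{center}
\textbf{Table A:} the algebras $\fr$ for type II$_4$.

\smallskip
\begin{tabular}{|l|l|l|p{8.2cm}|}
\hline
 & $\s$ & $\s$-module $\fr$ & Lie algebra structure of $\fr$\\
\hline
A1 & either & trivial & any 4-dimensional Lie algebra\\
\hline
A2 & either & adjoint $+\ \R y$ & $[y,v]=\e v$ on the adjoint summand, $\e\in\{0,1\}$\\
\hline
A3 & $\su(2)$ & $\mathbb H$ & abelian\\
 & $\fsl_2(\R)$ & $2U$ or $S^3U$ & abelian\\
\hline
A4 & $\fsl_2(\R)$ & $U+\mathfrak q$, $\mathfrak q$ trivial &
$\mathfrak q$ is a 2-dimensional Lie algebra with a character $\chi$ and an element $e$ (either may be zero) such that $[y,e]=2\chi(y)e$ for $y\in\mathfrak q$;\newline
$[y,u]=\chi(y)u$ and $[u,u']=\det(u,u')\,e$ on $U$\\
\hline
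\end{tabular}
\end{center}

\medskip

\begin{center}
\textbf{Table B:} the triples $(\f,Z,z)$ for type IV$_1$.

\smallskip
\begin{tabular}{|l|l|p{10.3cm}|}
\hline
 & $\f$ & module $Z$ and vector $z$\\
\hline
B1 & $\fsl_2(\R)$ & binary cubics in $\xi,\eta$, with $z=\xi^2\eta$\\
\hline
B2 & $\langle\xi,\eta,y\rangle$ &
$Z=\R[\xi,\eta]/I$ and $z=1$; $\xi,\eta$ act by multiplication and $y=\delta+\mu$. Here $\delta$ is the derivation given by a non-scalar operator on $\langle\xi,\eta\rangle$, and $I$ is a $\delta$-invariant ideal of codimension 4 containing no nonzero polynomial of degree $\le1$.\\
\hline
B3 & $\langle x,y,[x,y]\rangle$ &
$Z=\langle z,z',u',u\rangle$, $x=r-Y$ and $y=\mu+P$, where $p\mu=0$,\newline
$Yz=z'$, \ $Yz'=pz+qz'+u'$, \ $Yu'=r'u'+\kappa u$, \ $Yu=0$,\newline
$Pz'=u$, \ $Pz=Pu'=Pu=0$.\\
\hline
\end{tabular}
\end{center}

\medskip
In each row of Table B the algebra $\g$ is given by an arbitrary class in $H^2(\f,Z)$. In B1 this group is zero, so $\g=\fsl_2(\R)\ltimes S^3U$.

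\end{document}
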